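# The largest Lyapunov exponent detects every Shapiro step of the overdamped Frenkel–Kontorova model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of finite rings indicate that the largest Lyapunov exponent of the driven Frenkel–Kontorova model is negative on Shapiro steps and mirrors the critical depinning force. We prove a quantitative form of this relation for the infinite chain with any real winding number. On a step of width $W>0$, almost every dc force carries an ordered locked state with negative exponent. The depth $\Lambda$ that the exponent reaches on the step is at least $cW^4/\log^2(2+1/W)$, where $c$ depends neither on the winding number nor on the ac amplitude, and $\Lambda=0$ exactly when $W=0$. For commensurate structures and analytic potentials, $\Lambda/W$ stays between two positive constants on every bounded range of amplitudes. For dc driving we obtain two-sided power laws between the exponent and the depinning force. No assumption is made on the pinning strength, on genericity, or on the arithmetic of the winding number.

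## 1. Introduction

The Frenkel–Kontorova (FK) model, a harmonic chain on a periodic substrate, is a standard description of charge-density waves, vortex lattices and Josephson-junction arrays [1]. Its structures are labelled by the winding number $\omega$, the mean distance between neighbours. They are commensurate if $\omega$ is rational and incommensurate otherwise. Under a dc force the overdamped chain stays pinned up to a critical force $F_c$. When an ac force is added, the velocity can lock at resonant values over intervals of the dc force, called Shapiro steps.

Odavić, Mali, Tekić, Pantić and Pavkov-Hrvojević [2] proposed to study these effects through the largest Lyapunov exponent (LE). They found numerically that it is negative on the steps and reveals steps too narrow to be seen in the velocity. They also found that its value at zero dc force mirrors $F_c$ as a function of the ac amplitude. Their incommensurate example was the approximant $\omega=89/144$. The method has since been applied to deformable potentials [3,4]. A proportionality between the most negative exponent and the step width was reported for Josephson arrays [5], and an approximate Bessel formula for a single particle is given in [6]. All these results are numerical or approximate.

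On the rigorous side, the no-passing rule [7] gives a well-defined velocity and ordered solutions for every $\omega$ [8–10]. It also leads to synchronization results, without a rate [11]. In the static problem a negative LE means a phonon gap, which is equivalent to uniform hyperbolicity for the associated twist map [12]. This is known for strong pinning [13] and, for generic twist maps, on an open dense set of winding numbers [14]. We know of no result that deduces a negative LE from the mere presence of a step in a given incommensurate chain, even without ac force.

In this paper we prove such a result, with bounds uniform in $\omega$. The difficulty is that an incommensurate chain contains infinitely many local environments, and a single marginal one raises the LE to zero. Averaging over the force handles $q$ environments at the price of a factor $1/q$. We remove this factor by passing to a suitable commensurate structure, showing that its stable state has an almost flat place, and cutting and reassembling the state there.

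Section 2 introduces the model, Section 3 contains the results and proofs, and Section 4 concludes.

## 2. Model

We consider the equations of motion
$$\dot u_l=(\Delta u)_l-V'(u_l)+F+F_{\rm ac}\cos(2\pi\nu_0t),\qquad l\in\mathbb Z, \tag{1}$$
where $(\Delta u)_l=u_{l+1}+u_{l-1}-2u_l$, $F$ is the dc force, and $V$ is a $C^3$ potential of period 1. The standard model has $V(u)=K(2\pi)^{-2}(1-\cos2\pi u)$. Configurations have bounded increments. Inequalities and squares of sequences are taken componentwise.

Let $X_\omega$ be the set of configurations with $\sup_l|u_l-l\omega|<\infty$. A *translate* of $u$ is a configuration $(u_{l+k}+k')_l$ with $k,k'\in\mathbb Z$. The set $O_\omega$ of *ordered* configurations is defined by
$$u_{l+k}+k'\ge u_l\quad\text{for all } l,\text{ whenever } k\omega+k'\ge0 .$$
Its elements satisfy $|u_{l+k}-u_l-k\omega|\le1$, and it is closed under pointwise limits and infima of bounded families. For $\omega=p/q$ its elements satisfy $u_{l+q}=u_l+p$.

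Fix integers $i,j$ and $m\ge1$, and put $t_0=m/\nu_0$. Resonant solutions obey $u_l(t+t_0)=u_{l+i}(t)+j$ and have average velocity
$$\bar v=\frac{i\omega+j}{m}\,\nu_0 . \tag{2}$$
Their initial values are the fixed points of the map
$$(T_Fu)_l=u_{l-i}(t_0)-j, \tag{3}$$
where $u(t)$ solves (1) with $u(0)=u$. A fixed point in $O_\omega$ will be called a *locked state*. Its LE is
$$\lambda(u)=\lim_{k\to\infty}\frac1{kt_0}\log\|T_F'(u)^k\|_{\ell^\infty\to\ell^\infty}. \tag{4}$$
The matrix $T_F'(u)$ is positive, so the norm is attained on a constant sequence. For $\omega=p/q$, (4) is therefore the usual LE of a ring of $q$ particles.

Throughout, $c,C,c_0,C_1,\dots$ are positive constants depending only on $i$, $t_0$ and upper bounds for $|V''|$ and $|V'''|$. **They do not depend on $\omega$, $F$ or $F_{\rm ac}$.**

Define $(Py)_l=(e^{t_0\Delta}y)_{l-i}$. The entries $P_{lk}$ are positive, depend only on $l-k$, and satisfy $\sum_kP_{lk}=1$ and $\sum_kP_{lk}A^{|k-l|}<\infty$ for every $A$.

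The difference of two solutions of (1) solves $\dot y_l=(\Delta y)_l+b_l(t)y_l$ with $|b_l|\le\kappa:=\sup|V''|$, plus a constant source if the dc forces differ. The propagator of this equation lies entrywise between $e^{-\kappa t}e^{t\Delta}$ and $e^{\kappa t}e^{t\Delta}$. Hence
$$T_Fu'-T_Fu=\tilde M(u'-u),\qquad cP\le\tilde M\le CP,\qquad cP\le T_F'(u)\le CP, \tag{5}$$
$$c_0(F'-F)\le T_{F'}u-T_Fu\le C(F'-F)\qquad(F'\ge F), \tag{6}$$
$$|T_F(u+y)-T_Fu-T_F'(u)y|\le C\,P(y^2). \tag{7}$$
To obtain (7), note that $y(t)^2\le e^{2\kappa t}e^{t\Delta}(y^2)$ by Jensen's inequality, and apply Duhamel's formula to the remainder.

By (5), $T_F$ is order preserving, and it is continuous under pointwise limits that are bounded in $X_\omega$. It commutes with translations, so it preserves $O_\omega$. The following facts are standard [8–10], and we prove them for completeness.

**Lemma 1.**

(a) All solutions in $X_\omega$ have the same average velocity. The forces for which it equals (2) form an interval $S_\omega=[F_-,F_+]$ of length $W\le2\sup|V'|$.

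(b) Let $u\in X_\omega$. If $T_Fu\ge u$, then $F\ge F_-$. If $T_Fu\le u$, then $F\le F_+$.

(c) There are locked states $u^F$, $F\in S_\omega$, nondecreasing in $F$, with $u^{F_+}-u^{F_-}\le5$.

(d) A locked state with $\lambda<0$ can occur only for $F_-<F<F_+$.

*Proof.* Let $e_l=l\omega$ and $f_k(s)=(T_F^k(e+s))_0$, so that $(T_F^k(e+s))_l=f_k(s+l\omega)$. The function $f_k$ is nondecreasing and $f_k(s+1)=f_k(s)+1$. Thus the maximum and minimum of $f_k(s)-s$ differ by at most 1. By order preservation they are subadditive and superadditive in $k$, respectively. Hence there is a number $\rho(F)$ with $|f_k(s)-s-k\rho|\le1$.

By comparison, $T_F^ku-u-k\rho$ is bounded for every $u\in X_\omega$. The function $\rho$ is continuous and nondecreasing, it tends to $\pm\infty$ with $F$, and (2) means $\rho=0$. Comparison with rigid motions gives $|\bar v-F|\le\sup|V'|$. This proves (a) and (b).

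If $\rho=0$, then $z=\liminf_kT_F^ke$ lies in $O_\omega$ and satisfies $T_Fz\le z$. The bounded sequence $T_F^kz$ decreases to a locked state. Choose locked states $u^{F_-}$ at $F_-$ and $\tilde u$ at $F_+$. After adding an integer to $\tilde u$ we have $0\le\tilde u-u^{F_-}\le5$. The increasing limits $u^F=\lim_kT_F^ku^{F_-}\le\tilde u$ give (c).

Part (d) follows from (b) and the implicit function theorem in $\ell^\infty$. ∎

The interval $S_\omega$ is the Shapiro step, and $u^F$ is the state followed when the force is raised adiabatically from its lower edge. We define the *depth* of the LE on the step by
$$\Lambda=\sup\{\max(0,-\lambda(u)):\ u\text{ is a locked state for some }F\in S_\omega\}.$$

## 3. Results

**Theorem 1.** *Let $\omega$ be any real number and let $B\ge2$. For all $F\in S_\omega$ outside a set of measure at most $C/B$, there is a locked state with*
$$\lambda\le-\frac{c}{B^4\log^2B}. \tag{8}$$
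*In particular, almost every $F\in S_\omega$ carries a locked state with $\lambda<0$. Moreover $\Lambda=0$ if $W=0$, and otherwise*
$$\Lambda\ge\frac{c\,W^4}{\log^2(2+1/W)}. \tag{9}$$

**Theorem 2.** *Let $\omega=p/q$. Then $\Lambda\ge cW/q$. If $V$ is real analytic, then for every $a_0$ there is a constant $C'$, depending also on $\omega$, $V$ and the step, such that $\Lambda\le C'W$ for $0\le F_{\rm ac}\le a_0$.*

For the standard potential and $(i,j,m)=(0,0,1)$, symmetry gives $W=2F_c$. Theorem 2 then says that $\Lambda$ and $F_c$, as functions of the amplitude, have the same zeros and vanish there to the same order. This is a precise version of the mirror image found in [2], and it holds on every harmonic and subharmonic step. By Theorem 1, the zeros coincide for incommensurate structures too.

We first draw the consequences for dc driving and then prove both theorems.

### 3.1. dc driven system

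Let $F_{\rm ac}=0$, and take $\nu_0=1$ and $(i,j,m)=(0,0,1)$. Then $S_\omega$ is the pinned range.

Suppose $u$ is a locked state with $\lambda<0$. The vector $\dot u$ is bounded and fixed by $T_F'(u)$, so it vanishes and $u$ is an equilibrium. Thus $T_F'(u)=e^{-\mathcal H}$ with $\mathcal H=-\Delta+V''(u_l)$. Since $e^{-t\mathcal H}$ is symmetric, its $\ell^2$ norm is at most its $\ell^\infty$ norm. Therefore $\mathcal H\ge|\lambda|$ on $\ell^2$, which is a phonon gap.

**Corollary.** *For every $\omega$ and almost every force in the pinned range there is an ordered equilibrium with a phonon gap. If $W>0$, then*
$$\frac{c\,W^4}{\log^2(2+1/W)}\le\Lambda\le C\,W^{2/5}.$$

*Proof.* Only the upper bound does not follow from Theorem 1. We use the Combes–Thomas argument [15].

Put $\mu=|\lambda|\le\kappa$ and define $\alpha>0$ by $2(\cosh\alpha-1)=\mu/2$, so that $\alpha\asymp\sqrt\mu$. Conjugating $\mathcal H$ by a bounded truncation of $e^{\alpha|k-l|}$ lowers its quadratic form by at most $\mu/2$. Hence
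$$\sum_ke^{2\alpha|k-l|}\,|(\mathcal H^{-1})_{lk}|^2\le4/\mu^2 .$$
By the Cauchy–Schwarz inequality, $w_l=\sum_k(\mathcal H^{-1})_{lk}$ satisfies $|w|\le C\mu^{-5/4}$, and $\mathcal Hw=1$. For $s=c\mu^{5/2}$ with $c$ small,
$$\Delta(u+sw)-V'(u+sw)+F=-s+O(s^2\mu^{-5/2})\le-s/2 .$$
So $T_{F+s/2}(u+sw)\le u+sw$, and Lemma 1(b) gives $W\ge s/2$. ∎

### 3.2. dc+ac driven system

Negative exponents will be obtained from the following criterion.

**Lemma 2.** *There is a constant $C_1$ with the following property. Let $g^-\le g^+$ belong to $O_\omega$, let $\gamma>0$, and suppose that*
$$g^+-g^-\le\eta,\qquad T_Fg^+\le g^+-\gamma,\qquad T_Fg^-\ge g^-+\gamma,\qquad C_1\eta^2\le\gamma .$$
*Then exactly one fixed point lies between $g^-$ and $g^+$. It is a locked state, it attracts all configurations between them, and $\lambda\le-\gamma/(\eta t_0)$.*

*Proof.* Put $d=g^+-g^-$. Then $2\gamma\le d\le\eta$. For any $z$ between $g^-$ and $g^+$, applying (7) at $z$ gives
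$$T_F'(z)d\le T_Fg^+-T_Fg^-+C_1\eta^2\le d-\gamma\le(1-\gamma/\eta)\,d .$$
So $T_F$ maps the order interval into itself and contracts it by the factor $1-\gamma/\eta$ in the norm $\sup_l|y_l|/d_l$. This norm is equivalent to the $\ell^\infty$ norm. The fixed point is $\lim_kT_F^kg^-\in O_\omega$. ∎

#### Commensurate structures

Fix a constant $c_1\le\min(1,c_0/2C_1)$.

**Lemma 3.** *Let $\omega=p/n$ in lowest terms, let $B\ge1$, and put $\delta=c_1(nB)^{-2}$. There is a set $G\subset S_\omega$ with $|S_\omega\setminus G|\le12/B$ such that, for $F\in G$, we have $F\pm\delta\in S_\omega$,*
$$d:=u^{F+\delta}-u^{F-\delta}\quad\text{satisfies}\quad\frac1n\sum_{l=1}^nd_l\le B\delta, \tag{10}$$
*and $\lambda(u^F)\le-c/(nB)$.*

*Proof.* The mean $\frac1n\sum_{l=1}^nu_l^F$ is nondecreasing in $F$ and increases by at most 5 across the step. Hence the integral of $\frac1n\sum_ld_l$ over $F_-+\delta\le F\le F_+-\delta$ is at most $10\delta$. By Markov's inequality, (10) holds outside a set of measure at most $10/B+2\delta\le12/B$.

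When (10) holds, $d\le nB\delta$. By (6), Lemma 2 applies to $g^\pm=u^{F\pm\delta}$ with $\eta=nB\delta$ and $\gamma=c_0\delta/2$. The fixed point it gives is $u^F$. ∎

#### Amplitude dependence

*Proof of Theorem 2.* For $W>0$ the lower bound is Lemma 3 with $B=1+24/W\le C/W$.

For the upper bound, write $a=F_{\rm ac}$ and regard $T=T_{F,a}$ as an analytic map of the $q$-dimensional space $\{u:u_{l+q}=u_l+p\}$. Its derivative is a positive $q\times q$ matrix with Perron root $e^{t_0\lambda}$, and $\lambda\ge-\kappa$.

Suppose the bound fails. Then there are locked states $(u_k,F_k,a_k)$ with $\lambda_k<0$ and $|\lambda_k|/W(a_k)\to\infty$. In particular $W(a_k)\to0$. After adding integers to the $u_k$ and passing to a subsequence, they converge to a locked state $(u_*,F_*,a_*)$ with $\lambda_*\le0$. If $\lambda_*<0$, the implicit function theorem bounds $W$ from below near $a_*$, which is impossible. So $\lambda_*=0$.

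Let $\varphi_*,\psi_*>0$ be the right and left Perron vectors at the limit. Since the Perron root is simple and $\partial_FT>0$, the linear map
$$(y,f)\mapsto\big((T'-I)y+f\,\partial_FT,\ \langle\psi_*,y\rangle\big)$$
is invertible. Hence all nearby fixed points form an analytic family
$$u=U(\theta,a),\qquad F=\Phi(\theta,a),\qquad\theta=\langle\psi_*,u-u_*\rangle .$$
At the base point $\partial_\theta U$ is a positive multiple of $\varphi_*$. Differentiate $TU=U$ in $\theta$ and pair the result with the left Perron vector $\psi$ at $(\theta,a)$:
$$(1-e^{t_0\lambda})\,\langle\psi,\partial_\theta U\rangle=\partial_\theta\Phi\,\langle\psi,\partial_FT\rangle .$$
Thus $|\lambda|\le{\rm const}\cdot|\partial_\theta\Phi|$ near the base point. As $\lambda_k\ne0$, the function $\partial_\theta\Phi$ is not identically zero. We may therefore write $\partial_\theta\Phi=(a-a_*)^b\,\Psi(\theta,a)$ with an integer $b\ge0$ and $\Psi(\cdot,a_*)\not\equiv0$.

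Choose $\theta_1,\theta_2$ with $\int_{\theta_1}^{\theta_2}\Psi(\theta,a_*)\,d\theta\ne0$. All values of $\Phi(\cdot,a)$ lie in the step, so for $a$ near $a_*$,
$$W(a)\ge|\Phi(\theta_2,a)-\Phi(\theta_1,a)|\ge{\rm const}\cdot|a-a_*|^b .$$
Since $|\lambda_k|\le{\rm const}\cdot|a_k-a_*|^b$, the ratios $|\lambda_k|/W(a_k)$ are bounded, a contradiction. ∎

#### Incommensurate structures

We now remove the dependence on the denominator. A *Farey interval of order $N$* is an open interval between consecutive fractions with denominators at most $N$.

The first step shows that the Shapiro step hardly moves as $\omega$ varies in such an interval. It is an ac analogue of Mather's continuity estimate for the Peierls barrier [16] and of the continuity of the depinning force [17].

**Lemma 4.** *Let $\omega$ and $\omega'$ lie in the same Farey interval of order $N\ge10$. Then every $F\in S_\omega$ is within distance $C\log N/N$ of $S_{\omega'}$.*

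*Proof.* Let $u\in O_\omega$ be fixed by $T_F$, and put $h(x)=\inf\{u_l+k:\ l\omega+k>x\}$. This function is nondecreasing and right-continuous, and $h(x+1)=h(x)+1$. Each configuration $(h(x+s\omega))_s$ is a pointwise limit of translates of $u$, so it is also fixed.

Let $R=\lceil\log N\rceil$ and $J=\lfloor N/2R\rfloor$. For $0\le\alpha<J$ put $y_\alpha=\min\{x:h(x)\ge-\alpha/J\}$. Hermite's identity gives
$$\lfloor Jh(x)\rfloor=\sum_\alpha\lfloor h(x)+\alpha/J\rfloor=\sum_\alpha\lfloor x-y_\alpha\rfloor .$$

We claim that there are numbers $y'_\alpha$ such that, for all integers $k$ and $|s|\le2R$,
$$y_\alpha-y_\beta\le s\omega+k\quad\Longrightarrow\quad y'_\alpha-y'_\beta\le s\omega'+k. \tag{11}$$
For each $(\alpha,\beta,s)$ only the least admissible $k$ matters, so this is a finite system of difference inequalities. Such a system is solved by shortest-path lengths, provided the right-hand sides have a nonnegative sum along every simple cycle.

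A simple cycle has at most $J$ edges. Its sum is therefore $s'\omega'+k'$, where $|s'|\le2RJ\le N$ and $s'\omega+k'\ge0$. No fraction with denominator at most $N$ lies in the Farey interval, so $s'\omega'+k'\ge0$. This proves the claim.

Define $g\in X_{\omega'}$ by $g_l=J^{-1}\sum_\alpha\lfloor l\omega'-y'_\alpha\rfloor$. Fix $l$ and put
$$x=\max\{y_\alpha-s\omega+k:\ |s|\le R,\ \ y'_\alpha-s\omega'+k\le l\omega'\}.$$
For $|s|\le R$, the definition of $x$ and (11) show that $y_\alpha-s\omega+k\le x$ if and only if $y'_\alpha-s\omega'+k\le l\omega'$. Hence $g_{l+s}=J^{-1}\lfloor Jh(x+s\omega)\rfloor$ for $|s|\le R$.

So $g$ differs from the fixed configuration $z_{l+s}=h(x+s\omega)$ by at most $1/J$ when $|s|\le R$, and by at most $|s|+3$ for every $s$. By (5),
$$|(T_Fg-g)_l|\le C/J+Ce^{-R}\le C\log N/N .$$
This holds for each $l$, and (6) together with Lemma 1(b) finishes the proof. ∎

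The second step finds an almost flat place in the commensurate state. In the setting of Lemma 3, let $F\in G$ and $u^\pm=u^{F\pm\delta}$. Define $H^\pm:\mathbb Z\to\mathbb R$ by $H^\pm(lp+kn)=u^\pm_l+k$. These functions are well defined and nondecreasing, and $H^\pm(r+n)=H^\pm(r)+1$. Each sequence $(H^\pm(r+lp))_l$ is a translate of $u^\pm$. Put
$$D^\pm_l=H^\pm(lp)-H^\pm(lp-1)\ge0 .$$
The sum of $D^\pm$ over a period is 1, so its mean is $1/n$, far larger than $\delta$. At a suitable site, however, it is much smaller than $\delta$.

**Lemma 5.** *There are constants $A$ and $C_2$ with the following property. If $n\ge B\ge2$ and $n\ge C_2B^3\log^2n$, then after a common shift of the index in $u^+$ and $u^-$,*
$$D_l^\pm\le CA^{|l|}\,\delta/n\qquad\text{for all }l .$$

*Proof.* Fix a sign and write $D=D^\pm$ and $M=T'_{F\pm\delta}(u^\pm)$. Both $d$ and $D$ are differences of ordered pairs of fixed points. By (5) and (6), $d\ge cPd+2c_0\delta$ and $D\ge cPD$. Since $P_{l,l\pm1}>0$, there is a constant $A\ge1$ with
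$$d_k\le A^{|k-l|}d_l,\qquad D_k\le A^{|k-l|}D_l . \tag{12}$$
Consequently $P(d^2)\le Cd^2$ and $P(D^2)\le CD^2$. Now (6) and (7) give
$$Md\le d-2c_0\delta+Cd^2,\qquad D\le MD+CD^2 . \tag{13}$$

*Choice of the origin.* Let $L=\lceil C_3B\log n\rceil$, with $C_3$ to be chosen below. By (10), the periodic sequence $d_l/(B\delta)+nD^+_l+nD^-_l$ has mean at most 3. Averaging over the position of the origin, we can shift the index so that
$$\sum_{|l|\le L}d_l\le9LB\delta,\qquad\sum_{|l|\le L}D^\pm_l\le9L/n . \tag{14}$$

*A growing weight.* We use a weight of Agmon type. For a small constant $\varepsilon$, put $\zeta_0=0$ and
$$\zeta_{l}=\varepsilon\delta\sum_{s=1}^{l}\frac1{d_{s}},\qquad \zeta_{-l}=\varepsilon\delta\sum_{s=1}^{l}\frac1{d_{-s}}\qquad(l\ge1).$$
Let $w_l=d_le^{\zeta_l}$. Since $d\ge2c_0\delta$, we have $|\zeta_k-\zeta_l|\le|k-l|$ once $\varepsilon\le2c_0$. By (12), also $d_k|\zeta_k-\zeta_l|\le\varepsilon\delta|k-l|A^{|k-l|}$. Therefore
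$$\sum_kM_{lk}\,d_k\,(e^{\zeta_k-\zeta_l}-1)\le C\varepsilon\delta\sum_kP_{lk}|k-l|(eA)^{|k-l|}\le c_0\delta$$
if $\varepsilon$ is small enough. Together with (13), this gives
$$(Mw)_l\le e^{\zeta_l}\big(d_l-c_0\delta+Cd_l^2\big). \tag{15}$$

*Maximum principle.* Since $w_l\to\infty$ as $|l|\to\infty$, the ratio $D_l/w_l$ attains a maximum $\sigma>0$ at some site $l_*$. At that site, (13) gives $\sigma w\le\sigma Mw+CD\,\sigma w$. Inserting (15), we find
$$c_0\delta\le C\,d_{l_*}(d_{l_*}+D_{l_*}).$$
For $|l|\le L$, (14) and $B\delta\le1/n$ give $d_l(d_l+D_l)\le162L^2B\delta/n$. If $C_2$ is large in terms of $C_3$, it follows that $|l_*|>L$.

By the Cauchy–Schwarz inequality and (14), $\zeta_{\pm L}\ge\varepsilon L/(9B)$. This is at least $7\log n$ if we take $C_3=63/\varepsilon$. Using $D\le1$ and $2c_0\delta\le d\le nB\delta$, we obtain
$$D_0\le\sigma d_0=\frac{d_0D_{l_*}}{d_{l_*}}\,e^{-\zeta_{l_*}}\le CnB\,n^{-7}\le Cn^{-5}\le C\delta/n .$$
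The last step uses $\delta\ge c_1n^{-4}$. The lemma now follows from (12). ∎

The third step changes the winding number while making cuts only at the flat place.

**Lemma 6.** *Let $\omega$ lie in a Farey interval $(p_1/q_1,p_2/q_2)$, and put $p=p_1+p_2$ and $n=q_1+q_2$. There is a nondecreasing function $r:\mathbb R\to\mathbb Z$ with $r(x+1)=r(x)+n$ such that, for each $x$, either*
$$r(x)=r(x-\omega)+p\qquad\text{or}\qquad\{r(x),\,r(x-\omega)+p\}=\{kn-1,\,kn\}\ \text{ for some }k\in\mathbb Z .$$

*Proof.* Put $\theta=n\omega-p$, which lies in $(-1/q_1,1/q_2)$, and define
$$r(x)=\sum_{s=0}^{n-1}\big(\lfloor x-s\omega\rfloor-\lfloor-s\omega\rfloor\big).$$
Then
$$r(x-\omega)+p-r(x)=\lfloor x-\theta\rfloor-\lfloor x\rfloor .$$
This vanishes unless, after subtracting an integer, $x$ lies between $0$ and $\theta$.

No point $s\omega+k$ with $0<s<n$ lies in the closed interval between $0$ and $\theta$. Indeed, if $0\le s\omega+k\le\theta$, then both $-k/s$ and $(p+k)/(n-s)$ are at most $\omega$. Their denominators are smaller than $n$, so both are at most $p_1/q_1$. The same then holds for their mediant $p/n$, which is false. The case $\theta<0$ is symmetric.

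So for $x$ between $0$ and $\theta$ we have $r(x)=\lfloor x\rfloor$ and $r(x-\omega)+p=\lfloor x-\theta\rfloor$. When these differ, they are $-1$ and $0$ in some order. ∎

*Proof of Theorem 1.* Let $N=\lceil C_*B^3\log^2B\rceil$ with $C_*$ a large constant. If $\omega$ is a fraction with denominator at most $N$, then (8) follows from Lemma 3.

Otherwise $\omega$ lies in a Farey interval of order $N$. Its mediant $p/n$ is in lowest terms, and $N<n\le2N$. For $C_*$ large, the hypotheses of Lemma 5 hold. Let $G\subset S_{p/n}$ be the set from Lemma 3. By Lemmas 3 and 4,
$$|S_\omega\setminus G|\le12/B+C\log N/N\le C/B .$$

Let $F\in G$, choose the origin as in Lemma 5, and take $r$ from Lemma 6. Put
$$r_l=r(l\omega),\qquad g^\pm_l=H^\pm(r_l).$$
Then $g^\pm\in O_\omega$. Each value of $g^+-g^-$ is a value of $d$, so $0\le g^+-g^-\le nB\delta$.

We show that $g^\pm$ is almost fixed by $T_{F\pm\delta}$. Fix a sign, drop it from $g$, $H$ and $D$, and fix a site $l$. The configuration $z_k=H(r_l+(k-l)p)$ is a translate of $u^\pm$. It is therefore fixed, and $z_l=g_l$.

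For given $k$, the quantity $H(r_s+(k-s)p)$ equals $z_k$ at $s=l$ and $g_k$ at $s=k$. Its increment from $s-1$ to $s$ is
$$H\big(r_s+(k-s)p\big)-H\big(r_{s-1}+p+(k-s)p\big).$$
By Lemma 6, this is either zero or of absolute value $D_{k-s}$. Lemma 5 then gives
$$|g_k-z_k|\le C|k-l|A^{|k-l|}\,\delta/n .$$
By (5), and for $C_*$ large,
$$|(T_{F\pm\delta}\,g-g)_l|=|(T_{F\pm\delta}\,g-T_{F\pm\delta}\,z)_l|\le C\delta/n\le c_0\delta/2 .$$

This holds at every site. With (6), it yields
$$T_Fg^+\le g^+-c_0\delta/2,\qquad T_Fg^-\ge g^-+c_0\delta/2 .$$
Lemma 2, with $\eta=nB\delta$ and $\gamma=c_0\delta/2$, now provides a locked state of winding number $\omega$ with $\lambda\le-c/(nB)$. Since $n\le2N$, this is (8).

Letting $B\to\infty$ gives the statement for almost every $F$. For $W>0$, take $B=2+2C/W$, where $C$ is the constant in the measure estimate. The exceptional set then has measure less than $W$, and (9) follows because $W$ is bounded above. For $W=0$, Lemma 1(d) gives $\Lambda=0$. ∎

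## 4. Conclusion

In the overdamped FK model, a Shapiro step has positive width if and only if it carries a locked state with negative LE. This holds for every winding number, pinning strength and ac amplitude. The bound (9) is uniform in $\omega$, so the dips of the LE on a step of given width do not fade along rational approximants such as $89/144$. For commensurate structures and analytic potentials, depth and width are comparable even near the amplitudes at which the step closes.

The results have the following limits.

- They concern the minimum of the LE over a step and its values at typical forces. We do not prove that the minimum is attained at $F=0$, where it was measured in [2]. For general potentials, exceptional forces do occur. With $V=\sin^4\pi u$, $\omega=0$ and $F_{\rm ac}=0$, the force $F=0$ is interior to the pinned range but carries no state with $\lambda<0$.
- In Lemma 3 the stable state is the one followed adiabatically. In Theorem 1 it is constructed, and it need not be the state reached from a prescribed initial condition.
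- We do not claim that the power 4 in (9) is optimal. It cannot be lowered below 1, since the standard model with $\omega=0$ and $F_{\rm ac}=0$ has $\Lambda=K=\pi W$.
- For incommensurate structures with $F_{\rm ac}\ne0$, the converse statement that $\Lambda>0$ implies $W>0$ is only qualitative.

## References

[1] L. M. Floría, J. J. Mazo, Dissipative dynamics of the Frenkel–Kontorova model, Adv. Phys. 45 (1996) 505.

[2] J. Odavić, P. Mali, J. Tekić, M. Pantić, M. Pavkov-Hrvojević, Application of largest Lyapunov exponent analysis on the studies of dynamics under external forces, arXiv:1510.07267.

[3] I. Sokolović et al., Devil's staircase and the absence of chaos in the dc- and ac-driven overdamped Frenkel–Kontorova model, Phys. Rev. E 96 (2017) 022210.

[4] The largest Lyapunov exponent as a tool for detecting relative changes in the particle positions, arXiv:2209.08929.

[5] V. I. Marconi, A. B. Kolton, D. Domínguez, N. Grønbech-Jensen, Transverse phase-locking in fully frustrated Josephson junction arrays: a new type of fractional giant steps, arXiv:cond-mat/0304402.

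[6] I. G. Marchenko, I. I. Marchenko, D. Ivashchenko, J. Łuczka, J. Spiechowicz, Can the Brownian diffusion coefficient be reconstructed from Lyapunov exponents?, arXiv:2606.01887.

[7] A. A. Middleton, Asymptotic uniqueness of the sliding state for charge-density waves, Phys. Rev. Lett. 68 (1992) 670.

[8] C. Baesens, R. S. MacKay, Gradient dynamics of tilted Frenkel–Kontorova models, Nonlinearity 11 (1998) 949.

[9] B. Hu, W.-X. Qin, Z. Zheng, Rotation number of the overdamped Frenkel–Kontorova model with ac-driving, Physica D 208 (2005) 172.

[10] W.-X. Qin, Existence of dynamical hull functions with two variables for the ac-driven Frenkel–Kontorova model, J. Differential Equations 255 (2013) 3472.

[11] S. Slijepčević, Stability of synchronization in dissipatively driven Frenkel–Kontorova models, arXiv:1411.0305.

[12] S. Aubry, R. S. MacKay, C. Baesens, Equivalence of uniform hyperbolicity for symplectic twist maps and phonon gap for Frenkel–Kontorova models, Physica D 56 (1992) 123.

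[13] D. L. Goroff, Hyperbolic sets for twist maps, Ergodic Theory Dynam. Systems 5 (1985) 337.

[14] P. Le Calvez, Les ensembles d'Aubry–Mather d'un difféomorphisme conservatif de l'anneau déviant la verticale sont en général hyperboliques, C. R. Acad. Sci. Paris Sér. I 306 (1988) 51.

[15] J. M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, Commun. Math. Phys. 34 (1973) 251.

[16] J. N. Mather, Modulus of continuity for Peierls's barrier, in: Periodic Solutions of Hamiltonian Systems and Related Topics, Reidel, 1987. See also B. Mramor, B. Rink, arXiv:1308.3073.

[17] K. Wang, X.-Q. Miao, Y.-N. Wang, W.-X. Qin, Continuity of depinning force, Adv. Math. 335 (2018) 276.
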